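\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbb H}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}

\swapnumbers
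\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}
\setcounter{section}{-1}

\title[DS functor at arbitrary level]{DS functor for simple affine vertex superalgebras at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\fg=\fgl(m|n)$ and $\osp(m|2n)$ we show that the Duflo--Serganova functor $\DS_x$ sends $V_k(\fg)$ to $V_k(\fg_x)$ for every $x$ and every level $k$ outside an explicit list. This settles the case of admissible levels.
\end{abstract}
\maketitle

\section{Introduction}
An odd element $x$ of a Lie superalgebra $\fg$ with $[x,x]=0$ acts as a differential on every $\fg$-module $Z$. The cohomology $\DS_x(Z)$ is a module over $\fg_x:=\DS_x(\fg)$. This functor is due to Duflo and Serganova~\cite{DS}; see~\cite{GHSS} for a survey. It turns the universal affine vertex superalgebra $V^k(\fg)$ into $V^k(\fg_x)$. Since it is not exact, it is not clear when the simple quotients satisfy
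\begin{equation}\label{iso}
\DS_x(V_k(\fg))\cong V_k(\fg_x).
\end{equation}

Gorelik and Serganova~\cite{GS1} studied this question for $x$ of maximal rank. They proved~(\ref{iso}) for integrable levels if $\fg_x\ne\bC$, and for principal admissible levels if $\fg_x$ is a simple Lie algebra and $\fg\neq B(n+1|n)$. The second result relies on theorems of Arakawa~\cite{A} and Fiebig~\cite{F} for $\fg_x$; Arakawa's theorem was later extended to $\osp(1|2n)$ in~\cite{GS2}. Recently Arakawa, Dai and Song~\cite{ADS} obtained~(\ref{iso}) for two families of non-admissible integral levels: $k=-2n$ with $\fg_x=\fso_{4n+4}$, and $k=n\geq5$ with $\fg_x=\osp(2a|2a+2n-4)$, $a\geq 3$.

We consider all $x$ and all $k\in\bC$ for the classical series. We equip $\fgl(m|n)$, $m\geq n$, with the form $\str(ab)$ and $\osp(m|2n)$ with the form $\frac12\str(ab)$. Then $h^\vee=m-n$ and $h^\vee=m-2n-2$ respectively. For rational $k$ write
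$$k+h^\vee=p/u,\qquad p\in\bZ,\ \ u\in\bZ_{>0},\ \ (p,u)=1 .$$
We call $k$ \emph{exceptional} for an algebra $\fg'$ of these series if $k$ is rational and the pair appears in the following table. Here $\fgl_N=\fgl(N|0)$, $\fso_N=\osp(N|0)$ and $\fsp_{2n}=\osp(0|2n)$.
$$\begin{array}{l|l}
\fg' & \text{exceptional levels}\\ \hline
0 & p=0\\
\fgl_N,\ N\geq1 & 0\leq p\leq N/2\\
\fso_N,\ N\geq3 & 0\leq p\leq N/2,\ \ uk\text{ odd}\\
\osp(1|2n),\ n\geq1 & -n\leq p\leq 0,\ \ u\text{ odd}\\
\fsp_{2n},\ n\geq1 & -n-1\leq p\leq0\\
\osp(2|2n),\ n\geq0 & p>-n
\end{array}$$

Our main result, Theorem~\ref{main}, says that \emph{(\ref{iso}) holds whenever $k$ is not exceptional for $\fg_x$}. In particular, if $\fg_x$ has positive defect and is not $\osp(2|2n)$, then (\ref{iso}) holds at every level, including the critical one. The theorem contains the results of~\cite{GS1} for the classical series and both families of~\cite{ADS}.

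Exceptions do occur. One example at the critical level is given in~\cite{GS1}. In Theorem~\ref{fail} we show that for $x\neq0$ the isomorphism fails if $\fg_x=\osp(2|2n)$ and $p>0$, and if $\fg_x=\fgl_N$ and $N/3<p\leq N/2$. As a result, at an admissible level (\ref{iso}) holds for $x$ of any rank unless $\fg_x=\fso_2$, and in this case it is false (Corollary~\ref{adm}). We have not proved failure for the other entries of the table. We do not treat $D(2|1,a)$, $F(4)$ and $G(3)$; for the last two, all admissible levels are principal~\cite{GK3} and are covered by~\cite{GS1}.

The proof does not use the classification of $V_k(\fg_x)$-modules. We fix a conformal weight and embed $\fg$ in a much larger algebra of the same series, so that all modules involved are subquotients of small tensor powers. This is the point of view of Deligne categories, cf.~\cite{EHS} and, for characters of affine algebras in generic rank, \cite{Pa}. We then compare two length functions.

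Section~\ref{prelim} contains notation and the cases which follow from the Casimir operator.

In Section~\ref{tensors} we bound the degrees in which $\DS_x$ of a complex of tensor modules can be non-zero. The bound is the length function that appears in the modification rules for universal characters~\cite{SSW}.

In Section~\ref{homology} we bound from below, by a second length function, the degrees of the nilpotent homology of $V_k(\fg)$. We use Demazure's reflection argument~\cite{De}, after making an integral root simple by localization functors as in~\cite{GK2}, \cite{GS2}.

In Section~\ref{secmain} we prove Theorem~\ref{main} and in Section~\ref{secfail} we prove Theorem~\ref{fail}. The two lengths are compared in the Appendix, which is where the table comes from.

\section{Preliminaries}\label{prelim}

\subsection{The three series}\label{series}
Let $E$ be a superspace of superdimension $\tau$. We denote by $\fg=\fg(E)$ one of the following algebras, with the form $\str$ in the first case and $\frac12\str$ in the others.
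$$\begin{array}{llll}
\text{(GL)}&\fgl(E), & h^\vee=\tau,&\rho_a:=\frac{\tau+1}2-a;\\[2pt]
\text{(O)}&\osp(E),\ E_{\bar0}\text{ orthogonal},& h^\vee=\tau-2,&\rho_a:=\frac\tau2-a;\\[2pt]
\text{(Sp)}&\osp(E),\ E_{\bar0}\text{ symplectic},& h^\vee=\tau+2,&\rho_a:=\frac\tau2+1-a.
\end{array}$$
Changing the parity of $E$ preserves the algebra, interchanges (O) and (Sp), and changes the signs of $\tau$, $k$ and $h^\vee$. The table in the Introduction refers to (GL) with $\tau\geq0$ and to (O).

The non-zero weights of $E_{\bar0}$ are $\pm\veps_1,\dots,\pm\veps_M$ in (O) and (Sp). In (GL) we split them into two groups $\veps_1,\dots,\veps_M$ and $\veps_{-M'},\dots,\veps_{-1}$. The non-zero weights of $E_{\bar1}$ are $(\pm)\delta_l$. One has $(\veps_a,\veps_a)=1=-(\delta_l,\delta_l)$. Positive roots are defined by the order
$$\veps_1>\dots>\veps_M>\delta_1>\delta_2>\cdots\quad(>\veps_{-M'}>\dots>\veps_{-1}).$$
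The Weyl vector satisfies $(\rho,\veps_{\pm a})=\pm\rho_a$ and $(\rho,\delta_1)=\rho_M$.

Let $\hat\fg$ be the affinization of $\fg$, let $\hat\fn^-$ be its negative nilpotent subalgebra and let $\hat\rho=h^\vee\Lambda_0+\rho$. Set $\kappa:=k+h^\vee$. We denote by $L=V_k(\fg)$ the simple graded quotient of $V^k(\fg)$. A weight $k\Lambda_0+\lambda-d\delta$ has \emph{degree} $d$, and $L_d$ is the component of degree $d$. For $k=0$ one has $L=\bC$ and (\ref{iso}) is trivial, so \emph{we assume that $k\neq0$}. For $m\neq n$ the algebra $V_k(\fgl(m|n))$ is the tensor product of $V_k(\fsl(m|n))$ and a Heisenberg algebra, so our results also apply to $\fsl(m|n)$.

\subsection{DS functor}\label{dsf}
By~\cite{DS}, $x$ is conjugate to a sum of root vectors for mutually orthogonal, linearly independent isotropic roots; their number is the rank of $x$. Hence $E=E_x\oplus F$, where $xE_x=0$ and $\DS_x(F)=0$, and $\fg_x=\fg(E_x)$. There is a semisimple $h\in\fg(F)$ with integral eigenvalues such that $[h,x]=x$. It gives a grading $\DS_x=\bigoplus_a\DS_x^a$, and a short exact sequence of modules gives a long exact sequence of the $\DS^a_x$. By the K\"unneth formula, $\DS_x$ of a tensor power of $E\oplus E^*$ is concentrated in $a=0$.

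We will use that $\DS_x$ annihilates a simple finite-dimensional module whose atypicality is less than the rank of $x$, see~\cite{DS}, \cite{GHSS}.

\subsection{Duality}\label{dual}
The module $L$ is isomorphic to its contragredient module, which is the graded dual twisted by $t\mapsto t^{-1}$. Therefore $\DS_x^a(L)$ is contragredient to $\DS_x^{-a}(L)$.

The degree $0$ part of $U:=\DS_x(L)$ is spanned by the vacuum vector, so $V_k(\fg_x)$ is a subquotient of $U$. By duality, $U$ is generated by the vacuum in degrees $\leq d_0$ if and only if it has no singular vectors in degrees $1,\dots,d_0$. In this case $U$ and $V_k(\fg_x)$ agree in degrees $\leq d_0$.

\subsection{Casimir operator}\label{cas}
Let $\kappa\neq0$. The Casimir operator of $\hat\fg$ annihilates $L$ and induces the Casimir operator of $\hat\fg_x$ on $U$, see~\cite{GS1}, \S1.3. (In (GL) the Sugawara vector has an extra term quadratic in the identity matrix. It does not affect the weights below, since they vanish on that matrix.) Thus a singular vector in $U$ of weight $k\Lambda_0+\lambda-d\delta$ satisfies $(\lambda+2\rho_x,\lambda)=2\kappa d$, where $\rho_x$ is the Weyl vector of $\fg_x$. The left-hand side is rational. It is zero if $\fg_x=0$, and it is non-positive if $\fg_x=\fsp_{2n}$ in (O). By \S\ref{dual}, (\ref{iso}) holds in each of the cases
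\begin{equation}\label{easy}
k\notin\bQ;\qquad \fg_x=0,\ p\neq0;\qquad \fg_x=\fsp_{2n},\ p>0.
\end{equation}

\section{Tensor modules in the stable range}\label{tensors}
In this section $\fa=\fg(E)$, and $x\in\fa$ is such that no $\veps_a$ is a weight of $E_x$. We fix $\tau$ and a bound $r$. \emph{All statements are made for $M$ and $M'$ sufficiently large with respect to $\tau$ and $r$.}

\subsection{Notation}
A \emph{partition} is a weight $\lambda=\sum\lambda_a\veps_a-\sum\lambda_{-a}\veps_{-a}$, where $(\lambda_a)$ and $(\lambda_{-a})$ are non-increasing sequences of non-negative integers; the second sum is present only in (GL). We write $|\lambda|$ for the sum of all these integers and $\nu\subset\lambda$ for inclusion of Young diagrams. Let $S_\lambda$ be the corresponding Schur functor of $E$; in (GL) it is a product of Schur functors of $E$ and $E^*$. Let $L(\lambda)$ be the simple module of highest weight $\lambda$. We denote by $\cT_r$ the category of subquotients of finite sums of tensor powers of $E\oplus E^*$ of degree $\leq r$. We ignore parity shifts.

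Write $H_a(Z)_\nu$ for the $\nu$-weight space of the homology $H_a(\fn^-,Z)$, where $\fn^-$ is the negative nilpotent subalgebra of $\fa$. It vanishes unless the central character of $L(\nu)$ occurs in $Z$. If $H_0(Z)_\nu\neq0$, then $L(\nu)$ is a composition factor of $Z$.

\begin{lem}\label{factors}
(i) Each simple module in $\cT_r$ is $L(\nu)$ for a partition $\nu$ with $|\nu|\leq r$.

(ii) Let $|\mu|\leq r$. Then $L(\mu)$ occurs in $S_\mu$ once. If $L(\nu)$ is another composition factor, then $\nu\subsetneq\mu$ and $|\mu|-|\nu|$ is even; in (Sp), moreover, $\mu/\nu$ is not contained in one row.
\end{lem}
\begin{proof}
For each weight, the absolute values of the coordinates add up to at most $r$. A highest weight $\nu$ is dominant for $\fa_{\bar0}$, so its $\veps$-part is a partition and $\nu_a=0$ for $|a|>r$. Suppose that the coefficient of $\delta_1$ is positive. Then each of the successive odd reflections in $\veps_M-\delta_1,\dots,\veps_{r+1}-\delta_1$ increases it by one, which is impossible for large $M$. Similarly, in (GL) the coefficient of the last $\delta_l$ is not negative. So the $\delta$-part is zero. This gives (i).

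For (ii) restrict $S_\mu$ to $\fa_{\bar0}$ and use Littlewood's stable branching rules~\cite{HTW}. In (O) and (Sp) the multiplicity of the simple $\fa_{\bar0}$-module of highest weight $\nu$ is $\sum c^\mu_{\gamma\beta_1}c^\gamma_{\nu\beta_2}$. Here $\beta_1,\beta_2$ have even rows in (O) and even columns in (Sp). In (GL) the rule removes the same number of boxes from each of the two diagrams. The assertions follow.
\end{proof}

\subsection{}\label{levi}
Let $\fl\subset\fa$ be the Levi subalgebra obtained by removing the isotropic simple roots, and let $\fu\subset\fn^-$ be the corresponding nilradical. The algebra $\fl$ is the product of $\fgl_M$ (and $\fgl_{M'}$) with a classical Lie algebra or with $\osp(1|2n)$. Hence finite-dimensional weight $\fl$-modules are semisimple. By Kostant's theorem, which also holds for $\osp(1|2n)$, for $\fl$-dominant $\nu$ the dimension of $H_a(Z)_\nu$ is the multiplicity of $L_\fl(\nu)$ in $H_a(\fu,Z)$.

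\begin{lem}\label{vanish}
Let $\mu,\nu$ be partitions of size $\leq r$. Then $H_a(S_\mu)_\nu=0$ for $a>0$.
\end{lem}
\begin{proof}
We prove this for tensor products $T$ of copies of $E$ and $E^*$, by induction on the number of factors and for all bounds on $|\nu|$. The product with $\sum\veps_a-\sum\veps_{-a}$ is negative on the roots of $\fu$ and non-negative on $\nu$. This settles the case $T=\bC$.

Let $H_a(E\otimes T)_\nu\neq0$; the case of $E^*$ is the same. Filtering $E$ by simple $\fl$-modules, we get $H_a(T)_{\nu'}\neq0$ for a constituent $L_\fl(\nu')$ of $E^*\otimes L_\fl(\nu)$. If $\nu'$ is a partition, then $a=0$ by induction. Otherwise $\nu'$ is $\nu-\veps_M$ or $\nu+\delta_1$, or, in (GL), the analogous weight at the other end. Then $(\nu'+2\rho,\nu')$ differs from $(\nu+2\rho,\nu)$ by $\pm(1-2\rho_M)$ or $\pm(1-2\rho_{M'})$, and these numbers are large. However, $(\nu'+2\rho,\nu')$ is an eigenvalue of the Casimir operator on $T$. By Lemma~\ref{factors} (i) these eigenvalues are bounded independently of $M$ and $M'$, a contradiction.
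\end{proof}

\subsection{Good partitions and their length}\label{good}
For a partition $\lambda$ set $s_a:=(\lambda+\rho,\veps_a)$, and put $s_{\pm a}:=\pm\rho_a$ for the remaining large $a$. Let
$$X:=\{s_1>s_2>\cdots\},\qquad Y:=\{s_{-1}<s_{-2}<\cdots\}.$$
The central character of $L(\lambda)$ determines the multiset $X\sqcup Y$ in (GL) and the multiset $\{|s_a|\}$ in (O) and (Sp). Set $\omega:=1$ in (O) with $\tau$ even, and $\omega:=0$ otherwise.

In (GL) we call $\lambda$ \emph{good} if $X\cap Y=\emptyset$. In (O) and (Sp) we call $\lambda$ \emph{good} if the $|s_a|$ are distinct and, for $\omega=1$, non-zero. The numbers $(\rho,\delta_l)$ are distinct in (GL); otherwise they have distinct absolute values, which are non-zero if $\omega=1$. So if $\lambda$ is not good, its atypicality is less than the rank of $x$, and $\DS_x(L(\lambda))=0$.

The \emph{length} of a good partition is
\begin{align*}
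\ell(\lambda)&:=\#\{(c,y)\in X\times Y\mid c>y\}&&\text{in (GL)},\\
\ell(\lambda)&:=\#\{a<b\mid s_a+s_b>0\}+\omega\,\#\{a\mid s_a>0\}&&\text{in (O), (Sp)}.
\end{align*}
In the second case
\begin{equation}\label{nb}
\ell(\lambda)=\sum_{b\in X,\ b>0}n(b),\qquad n(b):=\#\{c\in X\mid |c|<b\}+\omega .
\end{equation}

\begin{lem}\label{bounds}
Let $\mu,\nu$ be good partitions of size $\leq r$. Then

(i) $\DS^a_x(L(\mu))=0$ for $a>\ell(\mu)$;

(ii) $H_a(L(\mu))_\nu=0$ for $a>\ell(\mu)-\ell(\nu)$.
\end{lem}
\begin{proof}
Let $T$ be the summand of $S_\mu$ with the generalized central character of $L(\mu)$. We first check that every other composition factor $L(\mu')$ of $T$ has $\ell(\mu')<\ell(\mu)$. By Lemma~\ref{factors}, $s_a(\mu')\leq s_a(\mu)$ for $a>0$. In (GL) the set $X\cup Y$ is the same for $\mu$ and $\mu'$, and the claim is clear. In the other series the function $n$ is the same for $\mu$ and $\mu'$, and it is strictly increasing. So $\ell(\mu')\leq\ell(\mu)$, with equality only if $\omega=0$ and $\mu'$ is obtained by changing the sign of the element $b\in X$ of smallest absolute value. Then $\mu/\mu'$ consists of $2b$ boxes in one row. This contradicts Lemma~\ref{factors} (ii): if $\tau$ is odd then $2b$ is odd, and if $\tau$ is even we are in (Sp).

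Now use induction on $\ell(\mu)$. Take $Z_1\subset Z_2\subset T$ with $Z_2/Z_1=L(\mu)$. The composition factors of $Z_1$ and $T/Z_2$ have length $\leq\ell(\mu)-1$. By the long exact sequences, $\DS^a_x(L(\mu))=0$ if
$$\DS_x^a(T)=\DS_x^{a+1}(Z_1)=\DS_x^{a-1}(T/Z_2)=0 ,$$
and $H_a(L(\mu))_\nu=0$ if
$$H_a(T)_\nu=H_{a-1}(Z_1)_\nu=H_{a+1}(T/Z_2)_\nu=0 .$$
In the stated ranges, the terms with $Z_1$ and $T/Z_2$ vanish by induction. The terms with $T$ vanish for $a>0$ by \S\ref{dsf} and Lemma~\ref{vanish}. Finally, $H_0(T)_\nu=0$ if $\ell(\nu)>\ell(\mu)$, since then $L(\nu)$ does not occur in $T$.
\end{proof}

For a bounded complex $K$ in $\cT_r$ we write $h_i(K)$ for its homology modules and $\bH_i(K)_\nu$ for the weight spaces of its $\fn^-$-hyperhomology.

\begin{prop}\label{devissage}
Assume that $\bH_i(K)_\nu=0$ for all good $\nu$ with $|\nu|\leq r$ and all $i\leq\ell(\nu)$. Then $\DS^a_x(h_i(K))=0$ for $a\geq i$.
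\end{prop}
\begin{proof}
By Lemma~\ref{bounds} (i) it suffices to show that $\ell(\nu)<i$ whenever $\nu$ is good and $L(\nu)$ occurs in $h_i(K)$. Among such pairs $(\nu,i)$ choose one with $i-\ell(\nu)$ minimal. If $\mu$ is good and $L(\mu)$ occurs in $h_b(K)$, then $\ell(\mu)-\ell(\nu)\leq b-i$. Modules with other central characters contribute nothing to the weight $\nu$. So, by Lemma~\ref{bounds} (ii), $H_a(Z)_\nu=0$ for each subquotient $Z$ of $h_b(K)$ and each $a>b-i$.

Taking $b=i$ we see that $H_0(-)_\nu$ is exact on subquotients of $h_i(K)$, so $H_0(h_i(K))_\nu\neq0$. In the spectral sequence $H_a(h_b(K))_\nu\Rightarrow\bH_{a+b}(K)_\nu$ this term can be hit only from terms with $b<i$, and these vanish. Thus $\bH_i(K)_\nu\neq0$, and so $i>\ell(\nu)$.
\end{proof}

\section{Homology of simple vacuum modules}\label{homology}
In this section $\fg=\fg(E)$ with $M,M'$ large, and $k$ is rational. We write $\kappa=P/u$ in lowest terms with $u>0$, and
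$$\cH_i(\mu):=H_i(\hat\fn^-,L)_\mu .$$
Note that $\cH_i(k\Lambda_0)=0$ for $i>0$, that $\cH_0(k\Lambda_0)=\bC$, and that $\cH_0(\mu)=0$ for $\mu\neq k\Lambda_0$.

\subsection{The root $\alpha'$}\label{side}
Changing the parity of $E$ if necessary, \emph{we assume that}
\begin{equation}\label{dom}
P>2\rho_1 .
\end{equation}
This is possible. In (GL) either $P\geq\tau$ or $-P\geq-\tau$. If (\ref{dom}) fails in (O), then $-P\geq2-\tau$, so it holds in (Sp). Set
$$\alpha':=\begin{cases}
u\delta-\veps_1+\veps_{-1}&\text{in (GL)};\\
\frac u2\delta-\veps_1&\text{in (O) with $\tau$ odd and $u$ even (case B)};\\
u\delta-2\veps_1&\text{in (Sp) with $uk$ even (case C)};\\
u\delta-\veps_1-\veps_2&\text{otherwise (case D)}.
\end{cases}$$
By (\ref{dom}), $(k\Lambda_0+\hat\rho,\alpha')>0$.

Call a real root $\gamma=l\delta+\dot\gamma$ \emph{integral} in the following cases. If $\gamma$ is isotropic, we require $lk\in\bZ$. Otherwise we require that $k\Lambda_0$ is integral on the coroot of the even root in $\{\gamma,2\gamma\}$. For an integral root $u$ divides $l$, except for even roots with $|(\gamma,\gamma)|=1$, where $u$ divides $2l$. If $|(\gamma,\gamma)|=4$, then $lk$ is even. The root $\alpha'$ is even and integral, and $\alpha'/2$ is not a root.

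For $\xi$ in the real Cartan subalgebra of $\fg$ put $(l\delta+\dot\gamma)(\xi):=l+\dot\gamma(\xi)$. Let $\cC$ be the set of $\xi$ on which $\alpha'$ and all positive roots of $\fg$ are positive. \emph{Every positive integral root is positive on $\cC$.} Indeed, write $\xi_a=\veps_a(\xi)$. In (GL), $\dot\gamma(\xi)\geq\xi_{-1}-\xi_1>-u$. In cases B and C all coordinates of $\xi$ have absolute value $<u/2$. In case D we have $\xi_1+\xi_2<u$, so only $l\delta-2\veps_1$ and even roots $l\delta-\veps_1$ need attention. For these, integrality gives $l\geq2u$ and $l\geq u$ respectively.

\subsection{}
If no root vanishes at $\xi$, then $\xi$ defines a triangular decomposition of $\hat\fg$ with nilpotent parts $\fn_\xi^\pm$. For small $\xi\in\cC$ it is the standard one. Crossing one wall amounts to a reflection, even or odd, in a simple root $\gamma$. We define the Weyl vector $\rho_\xi$ by the usual rule: starting from $\hat\rho$, we add $\gamma$ if $\gamma$ is isotropic and subtract $\gamma$ otherwise. Let $L_\xi$ be the simple module with $\fn_\xi^+$-highest weight $k\Lambda_0+\hat\rho-\rho_\xi$.

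\begin{lem}\label{walls}
For such $\xi\in\cC$ one has $H_i(\fn^-_\xi,L_\xi)_{\mu+\hat\rho-\rho_\xi}\cong\cH_i(\mu)$.
\end{lem}
\begin{proof}
Since $\cC$ is convex, it is enough to compare points $\xi,\xi'\in\cC$ separated by one wall. Let $\gamma$ be the corresponding simple root for $\xi$; it is not integral. Let $\fs$ be generated by the Cartan subalgebra and the root spaces of $\pm\gamma$, with nilpotent parts $\fs^\pm$. Set $\fm:=\fn_\xi^-\cap\fn_{\xi'}^-$. Then $\fn_\xi^-=\fs^-\ltimes\fm$ and $\fn^-_{\xi'}=\fs^+\ltimes\fm$, and $\fs$ acts locally finitely on $\fm$. Put $Q:=H_i(\fm,L_\xi)$. All weights of $L_\xi$ and $Q$ differ from $k\Lambda_0$ by elements of the root lattice.

Let $\gamma$ be isotropic. Then no such weight is orthogonal to $\gamma$. Hence $L_{\xi'}=L_\xi$, and $Q$ is a direct sum of two-dimensional simple $\fs$-modules. A summand with highest weight $\nu$ has one-dimensional $\fs^-$-homology and $\fs^+$-homology, both in degree $0$, of weights $\nu$ and $\nu-\gamma$. The Hochschild--Serre spectral sequence gives the assertion.

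Let $\gamma$ be non-isotropic and let $f$ be the even root vector in $\fs^-$. By non-integrality, $Z:=L_\xi$, the terms of its $\fm$-chain complex, and $Q$ are direct sums of simple Verma $\fs$-modules. On such modules the functor $Z\mapsto Z':=Z_f/Z$, where $Z_f$ is the Ore localization, is exact. It commutes with tensoring by locally finite modules, so $H_i(\fm,Z')=Q'$. It sends the Verma module of highest weight $\nu$ to the simple lowest weight Verma module of lowest weight $\nu+\gamma$. The Hochschild--Serre spectral sequence again gives the assertion, provided that $Z'\cong L_{\xi'}$.

The module $Z'$ contains an $\fn^+_{\xi'}$-highest vector of the required weight, obtained from the highest vector of $Z$. To see that $Z'$ is simple, let $Z\subsetneq\tilde Z\subset Z_f$ be a submodule. Then $\tilde Z/Z$ contains $B'$ for some simple Verma $\fs$-submodule $B\subset Z$, so $\tilde Z\supset B_f$. Hence $\tilde Z$ contains the $U(\hat\fg)_f$-submodule generated by $B$. This is $Z_f$, since $Z$ is simple.
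\end{proof}

\subsection{}\label{phi}
Let $\Phi$ be the finite root system with the base consisting of $\alpha'$ and the simple roots of $\fg$ of the form $\veps_a-\veps_b$. For a weight $\mu$ let $\ell_\Phi(\mu)$ be the number of $\gamma\in\Phi^+$ with $(\mu+\hat\rho,\gamma)<0$. If $\mu+\hat\rho$ is $\Phi$-regular, let $\mu^++\hat\rho$ be its $\Phi$-dominant conjugate.

Put $s_a:=(\mu+\hat\rho,\veps_a)$. In (GL) the Weyl group of $\Phi$ permutes the numbers $s_a$ and $s_{-b}+P$, where $a,b>0$. In the other series it acts on the numbers $z_a:=s_a-P/2$ by signed permutations, with an even number of sign changes in case D.

\begin{prop}\label{kostant}
Let $\mu=k\Lambda_0+\lambda-d\delta$ and $\cH_i(\mu)\neq0$ for some $i$.

(i) One has $d\geq\lambda(\xi)$ for all $\xi$ in the closure of $\cC$.

(ii) The weight $\mu+\hat\rho$ is $\Phi$-regular and $\cH_i(\mu)\cong\cH_{i-\ell_\Phi(\mu)}(\mu^+)$. Conversely, this isomorphism holds for every $\mu$ with $\mu^+=k\Lambda_0$.

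(iii) Assume that $\lambda=\sum_{|a|\leq r}c_a\veps_a$ with $|c_a|\leq r$, and that $M,M'$ are large with respect to $r$, $\tau$ and $P$. If $P>0$, then $\mu^+=k\Lambda_0$.
\end{prop}
\begin{proof}
The weights of $H_i(\fn_\xi^-,L_\xi)$ lie below the highest weight of $L_\xi$. So (i) follows from Lemma~\ref{walls}.

For (ii) let $\alpha$ be a simple root of $\Phi$. Choose $\xi\in\cC$ for which $\alpha$ is simple: a small $\xi$ if $\alpha\neq\alpha'$, and $\xi$ close to a generic point of the face $\alpha'=0$ otherwise. The highest weight of $L_\xi$ is dominant integral for $\alpha$, so the corresponding $\fsl_2$ acts locally finitely on $L_\xi$. It then acts locally finitely on $H_i(\fm,L_\xi)$, where $\fm$ is the sum of the root spaces of $\fn^-_\xi$ other than that of $-\alpha$. The Hochschild--Serre spectral sequence and Lemma~\ref{walls} show that $\cH_i(\mu)=0$ if $(\mu+\hat\rho,\alpha)=0$, and that $\cH_i(\mu)\cong\cH_{i-1}(r_\alpha.\mu)$ if $(\mu+\hat\rho,\alpha)<0$. This gives (ii).

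For (iii), note that the coordinates $s_M$ and $s_{-M'}$ are the same for $\mu$ and $\mu^+$, since $M$ and $M'$ are large. So we may assume that $\mu=\mu^+$ and that $\lambda$ is a partition. The Casimir operator acts by zero on the homology, so
$$\sum_a\lambda_a(\lambda_a+2\rho_{|a|})=2Pd/u .$$
Apply (i) with $\xi_{\pm a}=\pm u/2$ and $\delta_l(\xi)=0$. It gives $2d/u\geq|\lambda|$, so the right-hand side is at least $P|\lambda|$. Suppose that $\lambda\neq0$.

In (GL) the two diagrams have the same size, so the left-hand side is at most $\frac12|\lambda|(\lambda_1+\lambda_{-1}+4\rho_1)$. Dominance gives $\lambda_1+\lambda_{-1}+2\rho_1<P$. Together with (\ref{dom}) this is a contradiction.

In cases B and C one has $\lambda_a+2\rho_a\leq2s_1<P$, a contradiction.

In case D one has $s_1+s_2\leq P-1$. Hence $\lambda_a+2\rho_a\leq2s_2<P$ for $a\geq2$, and $\lambda_1+2\rho_1=s_1+s_2+1-\lambda_2\leq P-\lambda_2$. This forces $\lambda=\lambda_1\veps_1$ and $2d/u=\lambda_1$. But (i) with $\xi=(u,0,0,\dots)$ gives $d\geq u\lambda_1$, a contradiction.

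Hence $\lambda=0$ and $d=0$.
\end{proof}

\section{DS functor for simple vacuum modules}\label{secmain}

\begin{thm}\label{main}
Let $\fg$ be $\fgl(m|n)$ or $\osp(m|2n)$ and let $x\in\fg_{\bar1}$ satisfy $[x,x]=0$. Assume that $k\in\bC$ is not exceptional for $\fg_x$. Then

(i) $\DS_x(V_k(\fg))\cong V_k(\fg_x)$ as vertex superalgebras;

(ii) $\DS_x$ sends $V_k(\fg)$-modules to $V_k(\fg_x)$-modules.
\end{thm}

We first prove the theorem in a bounded range of degrees, for $\fg$ much larger than $\fg_x$.

\subsection{}\label{setup}
Fix $\fg'=\fg(E')$, a rational $k$ and a bound $d_0$, and assume (\ref{dom}). Let $\fg=\fg(E)$, where $E=E'\oplus F$ with $F$ large, and let $x$ be as in \S\ref{dsf} with $E_x=E'$.

We number the weights so that $\veps_1,\dots,\veps_j$ are those $\veps_a$ which occur in $E'$. In (GL) we split the others into two large groups. Let $E''\subset E$ be the sum of the weight spaces other than those of $\pm\veps_1,\dots,\pm\veps_j$, and set $\fa:=\fg(E'')$. Then $x\in\fa$, and Section~\ref{tensors} applies to $\fa$ and $x$. For a partition $\nu$ of $\fa$, the numbers from \S\ref{good} are the numbers $s_a$ from \S\ref{phi} with $a\notin\{1,\dots,j\}$, up to a common shift in (GL).

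Let $\fv\subset\fg$ be the sum of the negative root spaces which are not in $\fa$, and set $\hat\fv:=\fv\oplus t^{-1}\fg[t^{-1}]$. Then $\hat\fv':=\DS_x(\hat\fv)$ is the analogous subalgebra $\fv'\oplus t^{-1}\fg'[t^{-1}]$.

Fix $0<d\leq d_0$ and integers $c_1,\dots,c_j$ with $|c_a|\leq2d$. Let $K$ be the part of the chain complex $C_\bullet(\hat\fv,L)$ which has degree $d$ and on which the $\veps_a$-coordinate of the weight is $c_a$ for $a\leq j$. The linear function $\sum_{a\leq j}(j+1-a)c_a$ is negative on the roots of $\fv$. So the number of factors from $\fv$ is bounded, and $K$ is a bounded complex of $\fa$-modules in $\cT_r$, where $r$ depends only on $j$ and $d_0$. One has
\begin{equation}\label{hyper}
\bH_i(K)_\nu=\cH_i(\mu),\qquad \mu=k\Lambda_0+\sum_{a\leq j}c_a\veps_a+\nu-d\delta .
\end{equation}

With the action of $x$, the complex $K$ becomes a bicomplex. Give the component of $K_i$ with $h=a$ the total degree $i-a$. By the K\"unneth formula, the total homology is the limit of two spectral sequences. Their second pages are
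\begin{equation}\label{two}
\DS^a_x(h_i(K))\qquad\text{and}\qquad H_i(\hat\fv',\DS_x^a(L)),
\end{equation}
where in the second one we take the component given by $d$ and $(c_a)$.

\begin{prop}\label{stable}
Assume that $\fg'\neq0$ and that $k$ is not exceptional for $\fg'$. If $F$ is large, then in degrees $\leq d_0$ one has $\DS_x(L)=\DS^0_x(L)\cong V_k(\fg')$.
\end{prop}
\begin{proof}
Let $\nu$ be good, $|\nu|\leq r$, and let the space (\ref{hyper}) be non-zero. By Proposition~\ref{kostant}, either $\mu^+=k\Lambda_0$ and $i=\ell_\Phi(\mu)$, or $P\leq0$ and $i>\ell_\Phi(\mu)$. In both cases $i>\ell(\nu)$ by Proposition~\ref{lengths}. So Proposition~\ref{devissage} and the first spectral sequence in (\ref{two}) show that the total homology vanishes in total degrees $\leq0$.

Let $a\geq0$ be maximal such that $\DS_x^a(L)$ is non-zero in some degree $\leq d_0$. In the second spectral sequence the term $H_0(\hat\fv',\DS^a_x(L))$ has total degree $-a$. It can be hit only from terms involving $\DS^b_x(L)$ with $b>a$. Hence it vanishes in degrees $0<d\leq d_0$, for all values of $(c_1,\dots,c_j)$. Since $\fv'$ acts nilpotently in each degree, $\DS_x^a(L)$ is generated in degrees $\leq d_0$ by its degree $0$ part. Therefore $a=0$. By \S\ref{dual}, the components with $a<0$ vanish as well, and the assertion follows.
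\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{transfer}
We may assume that $x\neq0$ and that we are not in one of the cases (\ref{easy}). Then $k$ is rational and $\fg_x\neq0$. Moreover, $k$ is not exceptional for $\fg$. Indeed, otherwise $\fg=\osp(2|2n)$ with $p>-n$, and $\fg_x=\fsp_{2n-2}$. Since $k$ is not exceptional for $\fg_x$, we get $p>0$, which is a case of (\ref{easy}).

Fix $d$. Let $\tilde\fg=\fg(E\oplus F')$ with $F'$ large, and let $x'\in\fg(F')$ be an odd square-zero element with $\DS_{x'}(F')=0$. Set $\tilde L:=V_k(\tilde\fg)$. The operators $x$ and $x'$ make $\tilde L_d$ a bicomplex. By Proposition~\ref{stable} for $\fg'=\fg$, its $x'$-cohomology lies in one row and is isomorphic to $V_k(\fg)_d$. Hence
\begin{equation}\label{dims}
\dim\DS_x(V_k(\fg))_d=\dim\DS_{x+x'}(\tilde L)_d .
\end{equation}
By Proposition~\ref{stable} for $\fg'=\fg_x$, the right-hand side equals $\dim V_k(\fg_x)_d$.

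Thus the homomorphism of vertex superalgebras $V^k(\fg_x)=\DS_x(V^k(\fg))\to\DS_x(V_k(\fg))$ is surjective and its image is $V_k(\fg_x)$. This proves (i). Part (ii) follows, since $\DS_x$ sends modules over a vertex superalgebra $V$ to modules over $\DS_x(V)$, see~\cite{GS1}, \S3.2.\qed

\begin{cor}\label{adm}
Let $\fg$ be as in Theorem~\ref{main} and let $k$ be an admissible level. Then (\ref{iso}) holds for each $x$ with $\fg_x\neq\fso_2$. If $x\neq0$ and $\fg_x=\fso_2$, then (\ref{iso}) fails for all positive rational $k+h^\vee$.
\end{cor}
\begin{proof}
The admissible levels are listed in the introduction of~\cite{GK3}. In our normalization they satisfy $p\neq0$ and the following conditions.
\begin{itemize}
\item For $\fgl(N+n|n)$: $p\geq N$.
\item For $\osp(N+2n|2n)$ with $N\geq3$: $p\geq N-2$, and $u$ is odd if $p=N-2$.
\item For $\osp(2a|2a+2n)$: $p\leq-2n-2$.
\item For $\osp(2a+1|2a+2n)$ with $a,n\geq1$: $p\leq-2n-1$.
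\end{itemize}
None of these levels is exceptional for any $\fg_x$. In the remaining cases $\osp(2a+1|2a)$ and $\osp(2a+2|2a)$, the only non-critical exceptions have $\fg_x=\fso_2$. The last assertion is Theorem~\ref{fail} (i) for $n=0$.
\end{proof}

\section{Exceptional levels}\label{secfail}

\begin{thm}\label{fail}
Let $x\neq0$ and let $k$ be rational. Then $\DS_x(V_k(\fg))\not\cong V_k(\fg_x)$ in the following cases:

(i) $\fg_x=\osp(2|2n)$, $n\geq0$, and $p>0$;

(ii) $\fg_x=\fgl_N$ and $N/3<p\leq N/2$.
\end{thm}

\subsection{Euler characteristics}\label{euler}
Retain the notation of Section~\ref{tensors}, in (GL) or in (O) with $\tau$ even. Then $E_x$ is purely odd. For $Z\in\cT_r$ set
$$e(Z):=\sum_a(-1)^a\ch\DS^a_x(Z),\qquad\chi_\nu(Z):=\sum_a(-1)^a\dim H_a(Z)_\nu .$$
We claim that
\begin{equation}\label{eu}
e(Z)=\sum_\nu\chi_\nu(Z)\,\mathsf u_\nu ,
\end{equation}
where $\mathsf u_\nu$ is the universal character of $GL(E_x)$ or $Sp(E_x)$ labelled by the transpose of $\nu$, see~\cite{Ko}, \cite{KT}.

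Both sides are additive, so by Lemma~\ref{factors} we may take $Z=S_\mu$. By \S\ref{levi}, $\chi_\nu(S_\mu)$ is the multiplicity of $L_\fl(\nu)$ in $\sum(-1)^a\Lambda^a\fu\otimes S_\mu$. It is expressed through invariants in Schur functors of $E_{\bar1}$ of bounded degree. These have the same dimensions as for a large even space with an even supersymmetric form in (O), or with no form in (GL). So $\chi_\nu(S_\mu)$ is Littlewood's stable branching coefficient, and (\ref{eu}) is the relation which defines the universal characters.

By the modification rule, in the form given in~\cite{SSW}, for good $\nu$ the element $(-1)^{\ell(\nu)}\mathsf u_\nu$ is an irreducible character which depends only on the set $X\cup Y$, respectively $\{|s_a|\}$.

\subsection{Proof of Theorem~\ref{fail}}
Assume that (\ref{iso}) holds. The level $k$ is not exceptional for $\fg$, so (\ref{dims}) holds. Hence, in the setting of \S\ref{setup} with $\fg'=\fg_x$, the module $\DS_x(L)$ coincides with $\DS^0_x(L)$ and with $V_k(\fg')$ in degrees $\leq d_0$. The total homology of $K$ is then a component of $H_\bullet(\hat\fv',V_k(\fg'))$ of degree $d>0$.

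(i) We are in (O), case D, with $P=p$, $j=1$ and $\rho_1=-n$. The module $V^k(\fg')$ is simple. For $n=0$ it is a Heisenberg algebra. For $n\geq1$ we use~\cite{GK1}: if $\fg'$ has defect one, then $V^k(\fg')$ is simple unless $\kappa/(\alpha,\alpha)\in\bQ_{\geq0}$ for some even root $\alpha$. Since $V^k(\fg')$ is free over $t^{-1}\fg'[t^{-1}]$, the total homology of each $K$ vanishes.

Let $X_0=\{-n,-n-1,\dots\}$. If $\mu^+=k\Lambda_0$, then $\{s_a\}=(X_0\setminus A)\cup(P-A)$ for a finite set $A\subset X_0$. Take $A=\{-n,-n-P\}$, with the $s_a$ in decreasing order. Then $d>0$ and
$$s_1=2P+n,\qquad\{|s_a|\}_{a\geq2}=\{n+1,n+2,\dots\},$$
so the corresponding partition $\nu$ is good.

No other $A$ gives these data. Indeed, if $c\in A$ and $c+P\notin A$, then $|c|$ does not occur among the $|s_a|$, so $c=-n$. Thus $A$ is a progression $-n,-n-P,\dots$, and $P-\min A$ is the absolute value which occurs twice.

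By Proposition~\ref{kostant} and (\ref{eu}), the summand of $K$ with the central character of $L(\nu)$ has total Euler characteristic $\pm\mathsf u_\nu\neq0$. This is a contradiction.

(ii) After the change of parity we have $\tau=-N$, $P=-p$ and $j=0$. Set
$$m:=N-p+1>p,\qquad d:=um,\qquad\nu_1:=m(\veps_1-\veps_{-1}),\qquad\nu_0:=p(\veps_1-\veps_{-1}).$$
The partitions $\nu_0,\nu_1$ are good, have the same set $X\cup Y$, and $\ell(\nu_i)=i$. Every other partition with this set strictly contains $\nu_1$. Replace $K$ by its summand with the central character of $L(\nu_1)$. Proposition~\ref{kostant} gives the following.
\begin{itemize}
\item $\bH_\bullet(K)_\nu=0$ for $\nu\supsetneq\nu_1$, since $u|\nu|/2>d$.
\item $\bH_\bullet(K)_{\nu_1}$ is one-dimensional and lies in degree $1$, since the weight (\ref{hyper}) is $r_{\alpha'}.k\Lambda_0$.
\item $\bH_i(K)_{\nu_0}=0$ for $i\leq1$. Indeed, here $(\mu+\hat\rho,\alpha')=N+1-3p\leq0$, and $\mu$ is not conjugate to $k\Lambda_0$ because $u|\nu_0|/2\neq d$.
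\end{itemize}

Let $\nu$ have maximal length among the composition factors of $h_\bullet(K)$. By Lemma~\ref{bounds} (ii), $\dim\bH_i(K)_\nu$ is the multiplicity of $L(\nu)$ in $h_i(K)$. Hence $L(\nu_1)$ occurs once, in $h_1(K)$, and all other factors are $L(\nu_0)$. Since $h_0(K)=0$, we have $H_0(h_1(K))_{\nu_0}=\bH_1(K)_{\nu_0}=0$. So $h_1(K)$ maps onto $L(\nu_1)$. By Lemma~\ref{bounds} (i), $\DS^1_x(h_1(K))$ maps onto $\DS^1_x(L(\nu_1))$.

By Lemma~\ref{bounds} (ii), $\chi_{\nu_0}(L(\nu_1))\leq0$. So by (\ref{eu}), $e(L(\nu_1))$ is a negative multiple of a character, and $\DS^a_x(L(\nu_1))\neq0$ for some odd $a$. The module $L(\nu_1)$ is self-dual, so Lemma~\ref{bounds} (i) gives $\DS^1_x(L(\nu_1))\neq0$.

The non-zero term $\DS^1_x(h_1(K))$ survives in the first spectral sequence (\ref{two}), because $h_0(K)=0$ and $\DS^a_x(h_i(K))=0$ for $a>1$. It has total degree $0$. This is a contradiction, since $H_0(\hat\fv',V_k(\fg'))$ vanishes in positive degrees.\qed

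\section{Appendix}
Retain the notation of \S\ref{phi} and \S\ref{setup}.

\begin{prop}\label{lengths}
Assume that $\fg'\neq0$ and that $k$ is not exceptional for $\fg'$. Let $\mu$ be as in (\ref{hyper}), where $d>0$, $\nu$ is good and $\mu+\hat\rho$ is $\Phi$-regular.

(i) If $\mu^+=k\Lambda_0$, then $\ell_\Phi(\mu)>\ell(\nu)$.

(ii) If $P\leq0$, then $\ell_\Phi(\mu)\geq\ell(\nu)$.
\end{prop}

As before, we extend the sequence $(s_a)$ to all indices. Set
$$X:=\{s_a\}_{a>0}=J\sqcup X'',\qquad J:=\{s_1,\dots,s_j\},\qquad Y:=\{s_{-a}\}_{a>0}.$$
Let $X_0=\{\rho_1,\rho_1-1,\dots\}$ and $Y_0=-X_0$ be the sets for $k\Lambda_0$. The length $\ell(\nu)$ is computed from $X''$ and $Y$. An \emph{inversion} is a pair $0<a<b$ with $s_a<s_b$, and $\inv$ is their number. Set $\eta:=1$ in cases B and C, and $\eta:=0$ in case D. Then
\begin{align*}
\ell_\Phi(\mu)&=\inv+\#\{(c,y)\in X\times Y\mid c>y+P\}&&\text{in (GL)},\\
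\ell_\Phi(\mu)&=\inv+\#\{a<b\mid z_a+z_b>0\}+\eta\,\#\{a\mid z_a>0\}&&\text{in (O), (Sp)}.
\end{align*}

\subsection{The series (GL), $P>0$}
If $\mu^+=k\Lambda_0$, then
$$X=(X_0\setminus A)\cup(B+P),\qquad Y=(Y_0\setminus B)\cup(A-P)$$
for some $A\subset X_0$ and $B\subset Y_0$ of the same cardinality $q$, and $q\geq1$ since $d>0$. One has $\ell_\Phi(\mu)=\inv+N_1+N_2+q^2$. Here $N_1$ and $N_2$ count the pairs $c>y$ in $(X_0\setminus A)\times A$ and in $B\times(Y_0\setminus B)$.

Consider the pairs $c>y$ in $X''\times Y$. At most $\inv$ of them have $y\in J$. For the others, $y\notin X$ and $c\notin Y$. If $c\in X_0\setminus A$, then $y\in A$, which gives at most $N_1$ pairs. If $y\in Y_0\setminus B$, then $c\in B$, which gives at most $N_2$ pairs. The remaining pairs lie in $(B+P)\times(A-P)$. There are fewer than $q^2$ of them, because $\max B+P$ lies in $Y$ and so not in $X''$. This proves (i).

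\subsection{The series (GL), $P\leq0$}
Each pair counted by $\ell(\nu)$ is counted by $\ell_\Phi(\mu)$, which gives (ii). Let $\mu^+=k\Lambda_0$. Since $d>0$, there is a pair with $c>y+P$.

If $j\geq1$, then either $\inv>0$, or $s_1=\max X$ and so $s_1>y+P$. Neither term is counted by $\ell(\nu)$.

If $j=0$, then $\fg'=\fgl_N$ with $N=-\tau$, and $-P>N/2$ because $k$ is not exceptional. Consecutive elements of $X\cup(Y+P)=X_0\cup(Y_0+P)$ differ by $1$ or by $P+N+1$, hence by at most $-P$. There are consecutive elements $y+P<c$ with $c\in X$ and $y\in Y$. Then $c\leq y$, so this pair is not counted by $\ell(\nu)$.

\subsection{The series (O) and (Sp), $P>0$}
If $\mu^+=k\Lambda_0$, then $X=(X_0\setminus A)\cup(P-A)$, where $A\subset X_0$ is non-empty, and $|A|$ is even if $\eta=0$. One has
$$\ell_\Phi(\mu)=\inv+\sum_{c\in A}(\rho_1-c+\eta),$$
and the last sum is positive.

We use (\ref{nb}) for $X''$. Let $b\in X''$ with $b>0$. Then $-b\in X_0$ and $-b\notin X''$, so $-b\in J$ or $-b\in A$. If $-b\in J$, then $n(b)$ is at most the number of inversions formed by $-b$ with elements of $X''$.

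Let $-b=\rho_1-a\in A$. If $\rho_1>0$, then $n(b)\leq\lfloor b\rfloor\leq a-1$. If $\rho_1\leq0$, then all elements of $X$ have absolute value $\geq-\rho_1$, and neither of $\pm\max A$ lies in $X$. Hence $n(b)\leq a-1+\omega$.

This proves (i), unless $\omega=1$ and $\rho_1\leq0$. In that case $\eta=0$ and we still have $\ell(\nu)\leq\ell_\Phi(\mu)$. Suppose that equality holds. Then $-c\in X''$ for each $c\in A$ other than $\rho_1$. This forces $c+P\in A$, so
$$A=\{\rho_1,\rho_1-P,\dots,-b_0\},\qquad b_0\in X'' .$$
The only positive element of $X$ which may lie in $J$ is $b_0+P$. The numbers $\pm(b_0+P)$ form the only pair of opposite elements in $X$, so $J$ contains one of them. A negative $c\in J$ forms an inversion with $b_0$. By equality, $-c\in X''$, so $c=-b_0-P$ and $b_0+P\notin J$. Hence $j=1$ and $\fg'=\osp(2|2n)$, so $k$ is exceptional. This is a contradiction.

\subsection{The series (O) and (Sp), $P\leq0$}
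Call a pair $a<b$ a \emph{sum} if $z_a+z_b>0$, that is, if $s_a+s_b>P$.

\subsubsection{}
Assume that $\omega=0$ or $j\geq1$. Each pair $j<a<b$ with $s_a+s_b>0$ is a sum. If $\omega=1$, $a>j$ and $s_a>0$, then $(j,a)$ is an inversion or a sum. This assigns distinct terms of $\ell_\Phi(\mu)$ to the terms of $\ell(\nu)$ and proves (ii).

Let $\mu^+=k\Lambda_0$. We must find an unused term. The $|z_a|$ are the numbers $\sigma,\sigma+1,\dots$, where $\sigma:=P/2-\rho_1>0$, and some $z_a$ is positive. If $\eta=1$, this is an unused term. Let $\eta=0$; then at least two of the $z_a$ are positive.

Let $j\geq1$. If $z_a>|z_1|$ for some $a$, then $(1,a)$ is both an inversion and a sum, and at most one of these terms is used. Otherwise $|z_1|>\sigma$. Take $a$ with $|z_a|=\sigma$. Then $(1,a)$ is an inversion or a sum, and it is used only if $\omega=j=1$ and $s_a>0$. In that case $\fg'=\osp(2|2n)$, $\rho_1=-n$ and $0<s_a\leq\sigma+P/2=P+n$. So $k$ would be exceptional.

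Let $j=0$, so $\omega=0$. Then $\fg'=\fso_N$ with $uk$ odd and $\rho_1=-N/2$, or $\fg'=\osp(1|2n)$ with $u$ odd and $\rho_1=-n-\frac12$. Since $k$ is not exceptional, $P<\rho_1$, that is, $2\sigma+1\leq-P$. Either two of the $z_a$ add up to $1$, or the positive $z_a$ form an initial segment $\sigma,\sigma+1,\dots$. In both cases there is a pair with $0<z_a+z_b\leq-P$. This is a sum with $s_a+s_b\leq0$, so it is unused.

\subsubsection{}
It remains to consider $\omega=1$ and $j=0$. Then $\fg'=\fsp_{2n}$, and $q:=-P\geq n+2$ because $k$ is not exceptional. Since $\nu$ is good, there are exactly $n$ positive integers $c$ with $\pm c\notin X$; call them \emph{holes}. By regularity, no two distinct elements of $X$ add up to $-q$.

Fix $b\in X$ with $b>0$. Let $b\leq c<b+q$ and $-c\notin X$. Let $c'$ be the first term of $c,c+q,c+2q,\dots$ which is not in $X$. Then $c'$ is a hole: either $c'=c$, or $c'-q\in X$ and so $-c'\notin X$. Different values of $c$ give different holes. Hence the interval $(-b-q,-b]$ contains at least $q-n\geq2$ elements of $X$. Therefore
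$$\#\{c\in X\mid -b-q<c<b\}\geq\#\{c\in X\mid |c|<b\}+2=n(b)+1 .$$
The left-hand side is the number of sums whose larger element is $b$. Thus $\ell_\Phi(\mu)>\ell(\nu)$ if $X$ has a positive element. If it has none, then $\ell(\nu)=0$, so (ii) is clear, and (i) holds because $\mu\neq k\Lambda_0$. This completes the proof of Proposition~\ref{lengths}.\qed

\end{document}
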